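\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bS}{\mathbf S}
\newcommand{\eps}{\varepsilon}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\ch}{\mathrm{ch}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Colouring random graphs embeddable in order-dependent surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_n$ be sampled uniformly from the labelled $n$-vertex graphs which embed in the orientable surface with $g=g(n)$ handles. Graphs on this surface can need of the order of $\sqrt g$ colours. We show that there is a constant $\eps>0$ such that, whenever $g\le \eps n$, with high probability the list chromatic number of $R_n$ is exactly $5$. This was known when $g$ is fixed. The range is best possible up to the value of $\eps$, since the list chromatic number tends to infinity with $g/n$. The result comes from a structure theorem: for each $\delta>0$, if $g/n$ is small enough then with high probability \emph{every} subgraph $H$ of $R_n$ has genus at most $\delta\, v(H)$. We also show that, for connected graphs, the first-order zero-one law holds with its planar limits up to linear genus.
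\end{abstract}

\section{Introduction}
\label{sec.intro}

Write $\bS_g$ for the sphere with $g$ handles. The \emph{genus} $\gen(G)$ of a (finite, simple) graph $G$ is the least $g$ such that $G$ embeds in $\bS_g$. Let $\cA(n,g)$ be the set of graphs on $[n]=\{1,\ldots,n\}$ of genus at most $g$. For a function $g=g(n)$, let $R_n$ be a uniformly random member of $\cA(n,g)$. An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$. The \emph{list chromatic number} $\ch(G)$ is the least $k$ such that $G$ can be properly coloured from any lists of $k$ colours assigned to its vertices. It is at least the chromatic number $\chi(G)$.

When $g$ is fixed, $R_n$ closely resembles a random planar graph. In particular, Chapuy, Fusy, Gim\'enez, Mohar and Noy~\cite{CFGMN} proved that whp $\ch(R_n)=5$ and $\chi(R_n)\in\{4,5\}$. Thus a typical graph on $\bS_g$ is far easier to colour than the worst one, which needs the Heawood number $\lfloor \frac12(7+\sqrt{1+48g})\rfloor$ of colours. Heinig, M\"uller, Noy and Taraz~\cite{HMNT} proved a first-order zero-one law for the connected graphs on a fixed surface, with limits that do not depend on the surface. Both proofs use the fact that $R_n$ has an embedding with no short non-contractible cycle. For colouring one then applies the theorem of DeVos, Kawarabayashi and Mohar~\cite{DKM} on locally planar graphs, in which the meaning of `short' depends on $g$.

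McDiarmid and Saller~\cite{MSsizes,MSrandom} let the genus grow with $n$; in their notation $\cA(n,g)$ is $\mathcal{OE}^{2g}_n$. They asked how large $g$ must be before the class, and the random graph $R_n$, stop behaving as in the planar case. They showed that the planar growth constant persists when $g=o(n/\log^3 n)$, and that the radius of convergence is positive exactly when $g=O(n/\log n)$. They suggested that the transition takes place near $n/\log n$. The typical properties treated in~\cite{MSrandom} concern connectivity, degrees, and numbers of edges and faces.

Here we answer their question for list colouring, and find that the transition is at genus of order $n$. In that range one should not expect to avoid short non-contractible cycles: they occur with positive probability in random quadrangulations of linear genus~\cite{Louf}. Nor is it enough to understand the neighbourhood of a typical vertex, as Budzinski and Louf~\cite{BL} did for triangulations, since one small dense subgraph can force many colours. Instead we bound the genus of all subgraphs at once.

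\section{Statement of Results}

We give the colouring theorem in Section~\ref{subsec.col}, the structure theorem behind it in Section~\ref{subsec.sub}, and the counting estimates behind that in Section~\ref{subsec.ratio}. All surfaces are orientable. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of a graph $G$.

\subsection{Colouring}
\label{subsec.col}

Our main result is the following.

\begin{theorem}\label{thm.col}
\begin{description}
\item{(a)} There is a constant $\eps>0$ such that if $g(n)\le\eps n$ then whp $\ch(R_n)=5$ and $\chi(R_n)\in\{4,5\}$.
\item{(b)} For every $s$ there is a constant $c_s$ such that if $g(n)\ge c_s n$ then whp $\ch(R_n)>s$.
\end{description}
\end{theorem}

When $g=\lfloor \eps n\rfloor$, the set $\cA(n,g)$ is larger than the set of planar graphs on $[n]$ by a factor $n^{\Theta(n)}$, and it contains graphs with chromatic number of order $\sqrt n$. Even so, almost all of its members satisfy the conclusion of Thomassen's five-list-colour theorem for planar graphs~\cite{Thomassen}. Part (b) is easy, and is included to show that the range in part (a) has the right order.

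\subsection{Genus of subgraphs, and first-order properties}
\label{subsec.sub}

An embedding of $G$ gives a rotation system for each subgraph $H$. We call the genus of this rotation system, summed over components, the \emph{induced genus} of $H$. It is at least $\gen(H)$. A \emph{ball} of radius $r$ is the subgraph induced by the vertices within distance $r$ of a given vertex.

\begin{theorem}\label{thm.sub}
\begin{description}
\item{(a)} For every $\delta>0$ there is an $\eps>0$ such that if $g(n)\le\eps n$ then whp, in every embedding of $R_n$ in $\bS_g$, every subgraph $H$ has induced genus at most $\delta\,v(H)$.
\item{(b)} There is a constant $\eps_0>0$ such that if $g(n)\le \eps_0 n$ then, for each fixed $r$, whp every ball of radius $r$ in $R_n$ is planar.
\end{description}
\end{theorem}

In the language of~\cite{MSsizes}, part (a) says that $R_n$ is whp \emph{hereditarily embeddable}, with $\lfloor\delta k\rfloor$ handles allowed for a subgraph of order $k$. Part (b) lets us extend the zero-one law of~\cite{HMNT} from fixed genus to linear genus.

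\begin{theorem}\label{thm.fo}
If $g(n)\le\eps_0 n$ then, for every first-order sentence $\varphi$ about graphs, the probability that $R_n$ satisfies $\varphi$, given that $R_n$ is connected, tends to $0$ or $1$. The limit is the same as for connected planar graphs.
\end{theorem}

There is no such law for monadic second-order sentences, even on the torus~\cite{AKN}.

\subsection{Growth ratios when adding handles}
\label{subsec.ratio}

To rule out a small subgraph of genus $j$, we show that its $j$ handles could be used in many more ways elsewhere. This needs the following lower bounds.

\begin{theorem}\label{thm.ratio}
\begin{description}
\item{(a)} For every $K>0$ there are $\eps>0$, $j_0$ and $n_0$ such that, if $n\ge n_0$ and $j_0\le j\le g\le\eps n$, then
\[ |\cA(n,g)|\ \ge\ (Kj)^{2j}\,|\cA(n,g-j)|. \]
\item{(b)} There is a constant $\eps_0>0$ such that, uniformly for $1\le g\le\eps_0 n$,
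\[ \frac{|\cA(n,g)|}{n\,|\cA(n,g-1)|}\to\infty\quad\mbox{ as } n\to\infty. \]
\end{description}
\end{theorem}

The constructions in~\cite{MSsizes} give a factor $(cj)^{2j}$ for $j$ handles, with some fixed $c>0$, and a factor of order $n$ for one handle. Neither is enough here. The point of part (a) is that $K$ is arbitrary: it must beat the very large constant which comes from counting colour-critical subgraphs.

\subsection{Plan of the paper}

Section~\ref{sec.back} collects the background we need, and Section~\ref{sec.vertex} treats the growth ratio when a vertex is added. The two parts of Theorem~\ref{thm.ratio} are proved in Sections~\ref{sec.many} and~\ref{sec.one}. We deduce Theorem~\ref{thm.sub} in Section~\ref{sec.sub}, and Theorems~\ref{thm.col} and~\ref{thm.fo} in Section~\ref{sec.col}. We end with some questions in Section~\ref{sec.concl}.

\section{Some background on embeddings and counting}
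\label{sec.back}

\subsection{Embeddings of graphs in surfaces}
\label{subsec.embed}

For the standard facts here see~\cite{MT}. Genus does not increase under taking minors, and is additive over blocks and components. A minimum genus embedding of a connected graph is cellular. By Euler's formula, a graph of genus at most $g$ with $n$ vertices has at most $3n+6g$ edges. A \emph{map} is a cellularly embedded connected multigraph, and it is \emph{unicellular} if it has one face.

Let $H$ be a connected subgraph of an embedded graph. A thin neighbourhood of $H$ is a surface with boundary, and its genus is the induced genus of $H$. Comparing Euler characteristics gives the following.

\begin{observation}\label{obs.surgery}
Let $H$ be connected and embedded in $\bS_g$ with induced genus $j$. If a thin neighbourhood of $H$ is replaced by a sphere with the same number of boundary circles, respecting orientations, then the new surface is $\bS_{g-j}$.
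\end{observation}

A \emph{quadrangulation} will mean a map with all faces of length $4$ and with its vertices properly coloured black and white. It is \emph{irreducible} if it has no multiple edges and every $4$-cycle bounds a face. (In the sphere we also require at least six faces.) Drawing the black diagonal of each face gives a map $\Gamma$, whose faces correspond to the white vertices. In the sphere, irreducible quadrangulations correspond in this way to $3$-connected planar maps~\cite{MuS}. In a surface of positive genus, if the quadrangulation is irreducible then $\Gamma$ is simple and $3$-connected and has face-width at least $3$. In that case the graph of $\Gamma$ is non-planar, and every face is bounded by an induced non-separating cycle; see~\cite{RV} and~\cite[Section 5.5]{MT}.

We also need to cut graphs into small planar pieces. Let $G$ be connected, with $N$ vertices, maximum degree at most $3$ and genus at most $g$. By~\cite{DV}, deleting $O(\sqrt{g(N+g)})$ suitable edges makes $G$ planar. By~\cite{LT}, for any $M\ge1$, deleting $O(N/\sqrt M)$ further edges leaves components with at most $M$ vertices. The implied constants are absolute.

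\subsection{Numbers of graphs and maps}
\label{subsec.numbers}

Put $a(n,g)=|\cA(n,g)|/n!$. Let $c_m\,m!$ be the number of connected planar graphs on $[m]$, and let $C(u)=\sum_m c_m u^m$. Gim\'enez and Noy~\cite{GN} showed that $a(m,0)$ and $c_m$ are both of order $m^{-7/2}\gamma^m$, where $\gamma\approx27.23$. We write $\rho=1/\gamma$; then $C(\rho)<1$. Adding an edge between two components does not change the genus, so by~\cite{MSW} at least a proportion $1/e$ of the graphs in $\cA(n,g)$ are connected.

We use four estimates of McDiarmid and Saller~\cite[Theorems 5, 19 and 2(b), and Lemma 16]{MSsizes}. For some absolute constant $c$, and with $0^0=1$:
\begin{description}
\item{(E1)} there are at most $c^{n+g}g^{2g}$ unlabelled graphs with $n$ vertices and genus at most $g$;
\item{(E2)} there are at most $c^{k}j^{2j}$ rooted simple maps in $\bS_j$ with $k\ge 1$ edges;
\item{(E3)} $a(2g,g)\ge (g/c)^{2g}$ for $g\ge1$;
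\item{(E4)} $a(n,g-1)/a(n,g)=O(1/n)$, uniformly for $1\le g\le n$.
\end{description}

Finally we need one fact from the enumeration of planar graphs. A \emph{network} is a connected graph with two distinguished vertices, the poles, which is either a single edge or becomes $2$-connected and planar once the poles are adjacent. Let $x=\rho\,C'(\rho)$, the generating function of rooted connected planar graphs evaluated at $\rho$. Let $z_0$ be the exponential generating function of networks, counted by their non-pole vertices, evaluated at $x$. Then $x$ and $z_0$ are finite, and $(x,z_0)$ lies on the singular curve for $3$-connected planar maps~\cite{BGW,GN}. In particular,
\begin{equation}\label{eqn.critical}
\sum_{\Gamma} x^{v(\Gamma)}z^{e(\Gamma)}=\infty\quad\mbox{ for every } z>z_0,
\end{equation}
where the sum is over rooted $3$-connected planar maps.

\section{Growth ratios when adding a vertex}
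\label{sec.vertex}

We must be able to add and remove vertices at a known cost, for every $n$ and $g$ in our range. We start with an estimate on the exponential scale.

\begin{lemma}\label{lem.estimate}
For every $\eta>0$ there is an $\eps>0$ such that, if $n$ is large and $g\le\eps n$, then
\[ e^{-\eta n}\,\gamma^n g^{2g}\ \le\ a(n,g)\ \le\ e^{\eta n}\,\gamma^n g^{2g}. \]
\end{lemma}

\begin{proof}
For the lower bound we may assume that $g\ge1$. Take the disjoint union of a graph of genus at most $g$ on $2g$ vertices and a planar graph on the rest. This gives $a(n,g)\ge a(2g,g)\,a(n-2g,0)/\binom{n}{2g}$, and we apply (E3).

For the upper bound it suffices to count connected graphs. Fix a large integer $M$. Let $G\in\cA(n,g)$ be connected and embedded in $\bS_g$. Replace each vertex of degree $d>3$ by a path on $d$ vertices, following the rotation. The new graph has $O(n)$ vertices, maximum degree at most $3$ and genus at most $g$. By Section~\ref{subsec.embed} it has a set $F$ of at most $\beta n$ edges, where $\beta=O(\sqrt\eps+M^{-1/2})$, whose deletion leaves planar components with at most $M$ vertices.

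Now contract those edges of the new paths which are not in $F$. We obtain a simple connected graph $G^*$ of genus at most $g$, with $n+s$ vertices for some $s\le|F|$. The components of $G^*-F$ are planar and have at most $M$ vertices, and $G$ is recovered by contracting a set $F_0\subseteq F$ of $s$ edges. Let one copy of each vertex of $G$ keep its label, and give the other $s$ vertices the labels $n+1,\ldots,n+s$ in any order. Thus $G$ yields $s!$ labelled triples $(G^*,F,F_0)$, each of which determines $G$.

We count the triples for which $|F|=f$ and $G^*-F$ has $k$ components; note that $k\le f+1$. The number of choices for the planar graph $G^*-F$ is at most
\[ (n+s)!\,\gamma^{n+s}\,C(\rho)^k/k!\ \le\ (n+s)!\,\gamma^{n+s}/k!\,. \]
Contracting its components in $G^*$ gives a multigraph of genus at most $g$, and subdividing each edge twice makes this multigraph simple. So by (E1) there are at most $c^{k+2f+g}g^{2g}\,2^{k+2f}\,k!$ choices for the multigraph on the given $k$ components. There are then at most $M^{2f}$ choices for the ends of the edges in $F$, and at most $2^f$ choices for $F_0$. We sum over $s$, $k$ and $f$, dividing each term by $s!\,n!$. This gives
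\[ a(n,g)\ \le\ n^{O(1)}\max_{s\le\beta n}\binom{n+s}{s}\; M^{O(\beta n)}\,c^{g}\;\gamma^n g^{2g}. \]
Choosing first $M$ large and then $\eps$ small makes $\beta\log M$ as small as we wish, and the upper bound follows.
\end{proof}

Let $q(n,g)=a(n-1,g)/a(n,g)$. Counting leaves shows that this ratio can rise only slowly with $n$, and that turns Lemma~\ref{lem.estimate} into a bound for each $n$.

\begin{lemma}\label{lem.q}
\begin{description}
\item{(a)} $q(n,g)\le q(n-1,g)+2/(n-1)$ for all $n\ge3$ and $g\ge0$.
\item{(b)} $q(n,g)\le\rho+o(1)$ as $n\to\infty$, uniformly in $g$.
\item{(c)} For every $\eta>0$ there is an $\eps>0$ such that $q(n,g)\ge\rho-\eta$ whenever $n$ is large and $g\le\eps n$.
\end{description}
\end{lemma}

\begin{proof}
Fix $g$, and write $q_n$ for $q(n,g)$.

(a) Let $X$ be the number of vertices of degree $1$ in a uniformly random member of $\cA(n,g)$. Adding or deleting such a vertex does not change the genus, so $\E X=(n-1)q_n$. In the same way, the expected number of ordered pairs of distinct non-adjacent vertices of degree $1$ is $(n-2)^2q_nq_{n-1}$. At most $2X$ ordered pairs of such vertices are equal or adjacent. Hence
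\[ (n-1)^2q_n^2\ \le\ \E X^2\ \le\ (n-2)^2q_nq_{n-1}+2(n-1)q_n, \]
which gives (a).

(b) Fix $m$. Join a connected planar graph on $m$ of the vertices to a graph of genus at most $g$ on the others by one edge. Each graph arises at most $2n$ times, since it has fewer than $n$ bridges. Thus
\[ c_m\,m(n-m)\,q_nq_{n-1}\cdots q_{n-m+1}\le 2n. \]
By (a), each of the $m$ factors $q_{n-i}$ is at least $q_n-2m/(n-m)$. So $q_n\le(2/(mc_m))^{1/m}+o(1)$, uniformly in $g$. Now let $m\to\infty$.

(c) Suppose that $q_n<\rho-\eta$, and put $m=\lfloor\eta n/4\rfloor$. By (a), $q_{n+i}\le\rho-\eta/2$ for $1\le i\le m$. Therefore
\[ a(n+m,g)/a(n,g)\ \ge\ (\rho-\eta/2)^{-m}\ \ge\ \gamma^m e^{\gamma\eta m/2}. \]
For small $\eps$ and large $n$ this contradicts Lemma~\ref{lem.estimate}, applied with $\eta^2/100$ in place of $\eta$.
\end{proof}

The next lemma is a weak form of the appearances theorem of~\cite{MSW} which is valid in our range. A \emph{pendant copy} of a rooted connected graph $Y$ is an induced copy of $Y$ joined to the rest of the graph by exactly one edge, this edge being at the root.

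\begin{lemma}\label{lem.pendant}
There is an $\eps>0$ such that if $g(n)\le\eps n$ then, for each fixed rooted connected planar graph $Y$ and each fixed $k$, whp $R_n$ has at least $k$ pendant copies of $Y$.
\end{lemma}

\begin{proof}
Take $\eps$ from Lemma~\ref{lem.q}(c) with $\eta=\rho/2$. Let $m=v(Y)$, and let $\cB$ be the set of graphs in $\cA(n,g)$ with fewer than $k$ pendant copies of $Y$. By attaching a new pendant copy we make $\binom{n+m}{m}\,n\,|\cB|$ constructions of graphs in $\cA(n+m,g)$. In such a graph, any pendant copy which was not pendant before is joined to the rest by one of the new edges, and each edge serves at most two copies. So each graph is constructed at most $k+2(m^2+1)$ times. Hence
\[ \frac{|\cB|}{|\cA(n,g)|}=O\Big(\frac{a(n+m,g)}{n\,a(n,g)}\Big)=O(1/n).\qedhere \]
\end{proof}

\section{Adding many handles, proof of Theorem~\ref{thm.ratio}(a)}
\label{sec.many}

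Nearly all the work in this section goes into the following lower bound.

\begin{proposition}\label{prop.gain}
For every $K>0$ there are $L$ and $j_0$ with the following property. For each $j\ge j_0$ there is an $m\le Lj$ such that $\cA(m,j)$ contains at least $(Kj)^{2j}\,\gamma^m\,m!$ connected graphs.
\end{proposition}

Replacing the edges of a sparse graph by networks gives such a bound only for bounded $K$, because $z_0$ is finite. To do better we need handles which are wide as well as long. We build them from labelled unicellular maps, using the bijection and the decomposition into a scheme and chains due to Chapuy, Marcus and Schaeffer~\cite{CMS}. We then pass to graphs through $3$-connected cores, as is done for fixed genus in~\cite{CFGMN}. The unbounded gain comes from the recurrence of random walk on $\mathbb Z$.

\subsection{Labelled trees and chains}

Throughout this section a \emph{labelling} gives each vertex an integer, so that adjacent labels differ by at most $1$. Vertices with even labels are black and the others are white. Each edge has weight $t$, each black vertex has weight $x$ (as in Section~\ref{subsec.numbers}), and weights multiply.

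Let $T_0$ and $T_1$ be the total weights of the rooted labelled plane trees with root label $0$ and $1$ respectively, where the weight of the root vertex is omitted. Then
\begin{equation}\label{eqn.trees}
T_0=\frac1{1-t(xT_0+2T_1)},\qquad T_1=\frac1{1-t(T_1+2xT_0)}.
\end{equation}
These two series in $t$ have the same positive finite radius of convergence. Below this radius we have $txT_0<1$ and $tT_1<1$, so at the radius both series are finite and satisfy~(\ref{eqn.trees}). \emph{From now on $t$ is this radius}, which is an absolute constant.

A \emph{chain} is a labelled directed path with at least one edge and with label $0$ at both ends, together with a labelled plane tree attached on each side of each internal vertex. In the weight of a chain we omit the two end vertices.

\begin{lemma}\label{lem.chains}
The total weight of all chains is infinite.
\end{lemma}

\begin{proof}
The Jacobian of the right-hand sides of~(\ref{eqn.trees}) with respect to $(T_0,T_1)$ has spectral radius $\lambda\ge1$. For otherwise the implicit function theorem would continue $T_0$ and $T_1$ analytically past $t$, contrary to Pringsheim's theorem. Put $\alpha_0=txT_0^2$ and $\alpha_1=tT_1^2$. The positive matrix
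\[ \begin{pmatrix}\alpha_0&2\alpha_1\\ 2\alpha_0&\alpha_1\end{pmatrix} \]
has the same trace and determinant as the Jacobian. So it has a positive right eigenvector $(h_0,h_1)$ with eigenvalue $\lambda$. Read subscripts modulo $2$, and for $|\ell-\ell'|\le1$ put $p(\ell,\ell')=\alpha_{\ell'}h_{\ell'}/(\lambda h_\ell)$. These are the transition probabilities of a Markov chain $(S_i)$ on $\mathbb Z$, which we start at $0$. It is a simple symmetric random walk with pauses, so it is recurrent. The chains whose path has $i$ edges have total weight $(t/\alpha_0)\,\lambda^i\,\pr(S_i=0)$, and the sum over $i$ diverges.
\end{proof}

\subsection{From chains to quadrangulations}

We recall the construction in~\cite{CMS}. Let $U$ be a labelled unicellular map in $\bS_j$. Place a new vertex $v_*$ in its face, with label one less than the least label of $U$. From each corner with label $\ell$, draw an arc inside the face to the next corner along the facial walk with label $\ell-1$, or to $v_*$ if $\ell$ is the least label. The arcs can be drawn without crossings, and they form a quadrangulation $Q$ of $\bS_j$ with $e(U)$ faces. The pair $(Q,v_*)$ determines $U$, and determines its labels up to translation. Every quadrangulation with a distinguished vertex arises in this way.

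Give a quadrangulation weight $x$ for each black vertex and $t$ for each face. Since $T_0$ and $T_1$ are finite, the case $j=0$ shows that
\begin{equation}\label{eqn.finite}
\mbox{the rooted quadrangulations of the sphere have finite total weight.}
\end{equation}

Let $w$ be a large constant. We make the following choices, in order; they depend on $w$ but not on $j$.

By Lemma~\ref{lem.chains}, choose a finite set $\cC$ of chains with total weight at least $w$. Choose an even integer $\Lambda$ such that every label in these chains is at least $2-\Lambda$. A \emph{plug} consists of an edge leading to a new vertex with label $0$, which carries on each side a path with labels $-1,-2,\ldots,-\Lambda$. Let $\sigma$ be the smaller of $1$ and the weight of a plug. Choose an integer $D$ with $\sigma^{8/D}\ge\frac12$.

A \emph{scheme} is a rooted $4$-regular unicellular map in $\bS_j$. It has $2j-1$ vertices and $4j-2$ edges, and we direct each edge as it is first traversed by the facial walk. Given a scheme, mark the edges traversed at steps $1,D+1,2D+1,\ldots$ of the facial walk; there are at most $8j/D+1$ of these. Give each vertex the label $0$. Replace each unmarked edge by a chain from $\cC$, and each marked edge by a plug followed by a chain from $\cC$. This gives a labelled unicellular map $U$ with $O(j)$ edges, and hence a quadrangulation $Q$. The label of $v_*$ is $-\Lambda-1$. Thus $v_*$ is white, and $Q$ has the same weight as $U$.

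Because of the plugs, there is a constant $R$ such that any $R$ consecutive corners of $U$ include one with label $-\Lambda$. Labels change by at most $1$ at each step. So every arc not ending at $v_*$ joins two corners at most $R$ steps apart, and is homotopic to a walk of length at most $R$ in $U$. The degrees in $U$ are bounded, so there is also a constant $\Delta\ge2$ such that
\begin{equation}\label{eqn.degree}
\mbox{every vertex of $Q$ other than $v_*$ has degree at most $\Delta$.}
\end{equation}
Neither $R$ nor $\Delta$ depends on the scheme. We use only schemes with girth greater than $2\Delta R$.

\begin{lemma}\label{lem.short}
Every closed walk in $Q-v_*$ of length at most $2\Delta$ is contractible, and so is every cycle in $Q$ of length at most $4$.
\end{lemma}

\begin{proof}
Such a closed walk is homotopic to a closed walk in $U$ which is shorter than the girth of $U$, and so it is contractible. It remains to consider a cycle of length at most $4$ through $v_*$. Its vertices have labels at most $1-\Lambda$, so it is disjoint from the $2$-core of $U$. The complement of that $2$-core in $\bS_j$ is an open disc.
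\end{proof}

There are many schemes of large girth. The number of labelled $4$-regular graphs on $N$ vertices is $e^{O(N)}N^{2N}$. As $N\to\infty$, the proportion with girth greater than a given constant has a positive limit, and the proportion which are $4$-connected tends to $1$; see~\cite{Wormald}. A $4$-edge-connected graph with even cycle rank $2j$ has a unicellular embedding in $\bS_j$~\cite{Xuong}. Take $N=2j-1$, so that the cycle rank is $2j$. For large $j$ we obtain at least $(c'j)^{2j}$ schemes of the required girth with pairwise non-isomorphic graphs, where $c'>0$ is an \emph{absolute} constant.

Let $\cQ$ be the set of (unrooted) quadrangulations obtained from these schemes. A member of $\cQ$ determines the scheme and the chains once we know $v_*$ and the root, and there are $O(j^2)$ choices for these. Write $\gtrsim$ for an inequality which holds up to a factor polynomial in $j$, with constants allowed to depend on $w$. Then
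\begin{equation}\label{eqn.Q}
\mbox{weight of }\cQ\ \gtrsim\ (c'j)^{2j}\,x^{2j}\,2^{-j}\,w^{4j}.
\end{equation}

\subsection{From quadrangulations to 3-connected graphs}

Let $y$ be the total weight of the quadrangulations of a $2$-gon, counting only inner faces and inner black vertices. Here we include a single edge, with weight $1$. Let $z$ be the total weight of the simple quadrangulations of a $4$-gon, including the empty $4$-gon, where now each inner black vertex has weight $x$ and each inner face has weight $ty^2$.

Start with an irreducible quadrangulation, with corresponding map $\Gamma$. Fill each face with a simple quadrangulation of a $4$-gon, and then replace each edge by a quadrangulation of a $2$-gon. A quadrangulation has twice as many edges as faces, so these choices have total weight $x^{v(\Gamma)}z^{e(\Gamma)}$.

In the sphere, fix a root face and leave it unfilled. Then different choices give different rooted quadrangulations: this is the decomposition of Mullin and Schellenberg~\cite{MuS}. So by~(\ref{eqn.finite}), the sum of $ty^2x^{v(\Gamma)}z^{e(\Gamma)-1}$ over rooted $3$-connected planar maps is finite. Comparing with~(\ref{eqn.critical}), we find that
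\begin{equation}\label{eqn.z}
z\le z_0.
\end{equation}

Now let $Q\in\cQ$. By Lemma~\ref{lem.short}, each cycle of length $2$ or $4$ bounds a disc. While there is a $2$-cycle, delete the interior of its disc and one of its two edges. Then, while there is a $4$-cycle which does not bound a face, delete the interior of its disc. We end with an irreducible quadrangulation $Q_0$ of $\bS_j$ which is a subgraph of $Q$. Reversing the steps shows that $Q$ arises from $Q_0$ by the substitutions above. Let $\cM$ be the set of maps $\Gamma$ corresponding to these quadrangulations $Q_0$. By~(\ref{eqn.z}),
\begin{equation}\label{eqn.M}
\sum_{\Gamma\in\cM}x^{v(\Gamma)}z_0^{e(\Gamma)}\ \ge\ \mbox{weight of }\cQ.
\end{equation}

We want to count graphs rather than maps. The next lemma adapts the usual uniqueness argument for embeddings of large edge-width~\cite[Section 5.1]{MT}.

\begin{lemma}\label{lem.unique}
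The graph of a map $\Gamma\in\cM$ determines its facial cycles. Hence at most two maps in $\cM$ have the same graph, and this graph has at most $4\,e(\Gamma)$ automorphisms.
\end{lemma}

\begin{proof}
Each face of $\Gamma$ is bounded by an induced non-separating cycle. By~(\ref{eqn.degree}), all faces have length at most $\Delta$, except perhaps one face corresponding to $v_*$.

Conversely, let $B$ be an induced non-separating cycle of $\Gamma$ of length at most $\Delta$. Each edge of $B$ is a diagonal of a face of $Q_0$, and that face has a white vertex other than $v_*$. So $B$ is homotopic to a closed walk of length at most $2\Delta$ in $Q-v_*$, and by Lemma~\ref{lem.short} it is contractible. Thus $B$ separates the surface. Since $B$ is induced and non-separating in the graph, one side contains no vertex or edge, and so $B$ bounds a face.

We have shown that the faces of length at most $\Delta$ can be recognised in the graph. If there is another face, then its edges are those which lie in only one recognised face. The facial cycles determine the map up to reflection, and an automorphism of a map is determined by the image of one flag.
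\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Proposition~\ref{prop.gain}]
Take the graph of a map $\Gamma\in\cM$. Replace each edge by a network, and then attach a rooted connected planar graph at each vertex. The result is connected and has genus at most $j$. Its only non-planar $3$-connected component is the graph of $\Gamma$, and the substituted pieces are determined. So the labelled graphs obtained from $\Gamma$ have exponential generating function, evaluated at $\rho$, equal to $x^{v(\Gamma)}z_0^{e(\Gamma)}$ divided by the number of automorphisms of the graph of $\Gamma$.

Now allow only networks and rooted graphs whose order is at most a large constant. This replaces $x$ and $z_0$ by numbers as close to them as we wish. Since $v(\Gamma)+e(\Gamma)=O(j)$, we may choose the constant so that we lose a factor of at most $2^j$. All the graphs obtained then have at most $Lj$ vertices, for some constant $L$. Let $b_m$ be the number of connected graphs in $\cA(m,j)$. By~(\ref{eqn.Q}), (\ref{eqn.M}) and Lemma~\ref{lem.unique},
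\[ \sum_{m\le Lj}\frac{b_m\,\rho^m}{m!}\ \gtrsim\ \big(\tfrac12c'x\,w^2\,j\big)^{2j}. \]
The constants $c'$ and $x$ do not depend on $w$. Choose $w$ so that $\frac12c'xw^2\ge2K$, and take the largest term in the sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.ratio}(a)]
Apply Proposition~\ref{prop.gain} with $2K$ in place of $K$, to obtain $L$, $j_0\ge2$ and $m\le Lj$. Choose $\eta>0$ with $\eta<\rho$ and $(1-\gamma\eta)^L\ge\frac12$. If $\eps$ is small and $n$ is large then $m\le n/2$, and Lemma~\ref{lem.q}(c) gives
\[ \gamma^m\,a(n-m,g-j)\ \ge\ (1-\gamma\eta)^m\,a(n,g-j)\ \ge\ 2^{-j}\,a(n,g-j). \]
Join a connected graph of genus at most $j$ on $m$ of the vertices to a graph of genus at most $g-j$ on the others by one edge. Each graph in $\cA(n,g)$ arises at most $2n$ times. Hence
\[ a(n,g)\ \ge\ \frac{m(n-m)}{2n}\,(2Kj)^{2j}\,\gamma^m\,a(n-m,g-j)\ \ge\ 2^{j-2}\,(Kj)^{2j}\,a(n,g-j).\qedhere \]
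\end{proof}

We now fix $\eps_0\le\frac16$ small enough for three things to hold when $n$ is large. First, Theorem~\ref{thm.ratio}(a) holds with $K=1$ and $\eps=\eps_0$. Second, Lemma~\ref{lem.pendant} holds with $\eps=\eps_0$. Third,
\begin{equation}\label{eqn.q}
\rho/2\le q(n,g)\le1\quad\mbox{ for all } g\le2\eps_0n.
\end{equation}

\section{Adding one handle, proof of Theorem~\ref{thm.ratio}(b)}
\label{sec.one}

There are about $n^2$ ways to add a handle. We must show that, on average, the resulting graph reveals only $o(n)$ places where this could have been done. For that purpose we use a handle which can be recognised without an embedding.

A \emph{link} in a graph $G$ is a set $W$ of five vertices which induces $K_5$ minus an edge $uu'$, such that exactly two edges leave $W$, one at $u$ and one at $u'$. We call these two edges its \emph{exits}. Distinct links are disjoint, since $K_5-uu'$ is $3$-edge-connected.

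\begin{lemma}\label{lem.link}
If $W$ is a link in $G$ and $G-W$ is connected, then $\gen(G)=\gen(G-W)+1$.
\end{lemma}

\begin{proof}
Draw $G[W]$ in a sphere, and cut small holes next to $u$ and $u'$. Attaching this cylinder as a handle shows that $\gen(G)\le\gen(G-W)+1$. Now suppose that $\gen(G)=\gen(G-W)$, and take a minimum genus embedding of $G$. Its restriction to $G-W$ is cellular, so $W$ and its exits lie in a face which is an open disc. Collapsing the complement of this disc to a point gives a drawing in the sphere of a subdivision of $K_5$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.ratio}(b)]
Let $1\le g\le\eps_0n$; all estimates will be uniform in $g$. Let $X$ be the number of links $W$ in $R_n$ such that $R_n-W$ is connected. We may add a link between any two vertices of a connected graph of genus at most $g-1$ on $n-5$ of the vertices. So by Lemma~\ref{lem.link} and~(\ref{eqn.q}),
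\[ \E X\ \ge\ \frac{1}{5!\,e}\binom{n-5}{2}\frac{a(n-5,g-1)}{a(n,g)}\ =\ \Omega(n^2)\,\frac{a(n,g-1)}{a(n,g)}. \]
Thus it suffices to show that $\E X=o(n)$.

Let $G\in\cA(n,g)$ be connected. Choose one exit of each link, and let $F$ be the set of chosen edges. Form a multigraph $\Phi$ with edge set $F$ by contracting each component of $G-F$, and let $r$ be the cycle rank of $\Phi$. For a link counted by $X$, the chosen exit is not a bridge, and so it lies in the $2$-core of $\Phi$. Each edge is chosen at most twice. Hence $X$ is at most twice the number of edges in this $2$-core.

The edges of the $2$-core split into at most $3r$ paths (possibly closed) whose internal vertices have degree $2$ in the $2$-core. Fix integers $M\ge b\ge2$, and consider such a path, with edges $e_1,\ldots,e_p$. For each $i\le p-b$, the edges $e_i$ and $e_{i+b}$ cut off a connected induced subgraph $J$ of $G$ with at least $b$ vertices, and they meet $J$ at distinct vertices. Each vertex of $G$ lies in at most $b$ of these subgraphs, so at most $bn/M$ of them have more than $M$ vertices. Therefore
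\begin{equation}\label{eqn.X}
X\le2\,(3rb+bn/M+Z).
\end{equation}
Here $Z$ is the number of connected induced subgraphs $J$ with $b\le v(J)\le M$ which are joined to the rest of $G$ by exactly two edges, at distinct vertices of $J$. For disconnected graphs we have $X=0$, and we put $r=Z=0$.

We first bound $r$. There are $r$ edges in $F$ whose deletion leaves $G$ connected. Delete them one at a time. At each step the edge deleted is an exit of a link $W$ and is not a bridge. So the other exit is still present, and the current graph minus $W$ is connected. By Lemma~\ref{lem.link}, each step lowers the genus by $1$. Let $k=\lceil n^{3/4}\rceil$. If $r\ge k$ then $k\le g$, and $G$ is obtained by adding $k$ edges to a graph in $\cA(n,g-k)$. By Theorem~\ref{thm.ratio}(a), this has probability at most
\[ \binom{n^2}{k}k^{-2k}\le(en^2/k^3)^k=o(1). \]
Since $r\le n$, it follows that $\E r=o(n)$.

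Next we bound $Z$. Replace $J$ by a single edge between its two vertices of attachment. If $v(J)=m$, this gives a graph with $n-m+2$ vertices and genus at most $g$. If $J$ is non-planar then the new graph has genus at most $g-1$, by Observation~\ref{obs.surgery}. The new graph has at most $8n$ directed edges at which $J$ could be put back. So
\[ \E Z\ \le\ 8n\sum_{m=b}^{M}\Big(m^2c_m\,\frac{a(n-m+2,g)}{a(n,g)}+2^{m^2}\,\frac{a(n-m+2,g-1)}{a(n,g)}\Big). \]
The first ratio is at most $\rho^{m-2}+o(1)$, by Lemma~\ref{lem.q}(b). The second is $O(1/n)$, by~(\ref{eqn.q}) and (E4). Since $m^2c_m\rho^m=O(m^{-3/2})$, we obtain $\E Z\le O(b^{-1/2})\,n+o(n)$, where the first implied constant is absolute.

By~(\ref{eqn.X}), we now have $\limsup\E X/n\le2b/M+O(b^{-1/2})$. Letting $M\to\infty$ and then $b\to\infty$ completes the proof.
\end{proof}

\section{Genus of subgraphs, proof of Theorem~\ref{thm.sub}}
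\label{sec.sub}

We cut the surface open along a subgraph $H$, and discard the handles which $H$ carries. The construction lets us recover $G$ from the new abstract graph, at a cost which does not depend on the degrees in $G$ of the vertices of $H$.

\begin{lemma}\label{lem.cut}
There is an absolute constant $A\ge2$ such that the following holds for large $n$, for $1\le j\le g\le\eps_0n$ and for all $k\ge1$. The probability that $R_n$ has an embedding in $\bS_g$ in which some connected subgraph with $k$ edges has induced genus $j$ is at most
\[ n\,A^k\,j^{2j}\;\frac{a(n,g-j)}{a(n,g)}. \]
\end{lemma}

\begin{proof}
With its rotation system and an arbitrary root, the subgraph $H$ is a rooted simple map in $\bS_j$. By (E2) there are at most $c^kj^{2j}$ such maps. Fix one, and list its $2k$ corners face by face, in the order of the facial walks. Let $\cB$ be the set of graphs in $\cA(n,g)$ which have an embedding in $\bS_g$ containing this map as a subgraph $H$.

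Let $G\in\cB$, with such an embedding. Delete the vertices and edges of $H$. For the $i$th corner introduce a vertex $u_i$, and attach to $u_i$ those ends of edges outside $H$ which lay in that corner. Then add a path $p_1\cdots p_{2k}$ on new vertices, and the edges $p_iu_i$. The resulting graph $G'$ is simple and has $n+s$ vertices, where $s=4k-v(H)$.

We claim that $\gen(G')\le g-j$. Replace a thin neighbourhood of $H$ by a sphere with holes, as in Observation~\ref{obs.surgery}. The holes correspond to the faces of $H$, and we place the vertices $u_i$ in order around them. The path can then be drawn in the sphere with holes so that it runs around each hole in turn, with the edges $p_iu_i$ as spokes. This proves the claim.

For each vertex of $H$, let the first of the vertices $u_i$ which came from it represent it. Thus $n$ vertices of $G'$ represent the vertices of $G$. Label $G'$ by $[n+s]$ in any way which preserves the order of these $n$ vertices. There are $(n+s)!/n!$ such labellings.

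To reverse the construction, we guess $p_1$, in at most $n+s$ ways. Then at each $p_i$ we guess which of the at most two remaining neighbours is $u_i$. This identifies all the vertices $p_i$ and $u_i$. Since the map is fixed, it determines both $G$ and the labelling. Hence
\[ |\cB|\,\frac{(n+s)!}{n!}\ \le\ (n+s)\,4^k\,|\cA(n+s,g-j)|. \]
By~(\ref{eqn.q}) it follows that $|\cB|/n!\le(n+4k)\,4^k\,(2\gamma)^{4k}\,a(n,g-j)$. Summing over the maps proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sub}(a)]
We may assume that $g\ge1$, and it suffices to consider connected subgraphs. Put $\delta'=\delta/(3+6\delta)$. If $H$ has $k$ edges and induced genus $j$ then $k\le3v(H)+6j$. So if $j>\delta\,v(H)$ then $k\le j/\delta'$. Put $B=A^{1/\delta'}$. By Lemma~\ref{lem.cut}, the probability that some embedding contains such a subgraph is at most
\begin{equation}\label{eqn.sum}
n\,\frac{a(n,g-1)}{a(n,g)}\ \sum_{j=1}^{g}2B^j\,j^{2j}\,\frac{a(n,g-j)}{a(n,g-1)}.
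\end{equation}
Apply Theorem~\ref{thm.ratio}(a) with $K=\sqrt{2B}$, to obtain $j_0$ and $\eps\le\eps_0$. The last ratio in~(\ref{eqn.sum}) is always at most $1$. For $j>j_0$ it is at most $(K(j-1))^{-2(j-1)}$, so the $j$th term is $O(j^22^{-j})$. Thus the sum is bounded by a constant depending only on $\delta$. The factor in front of it tends to $0$ by Theorem~\ref{thm.ratio}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sub}(b)]
Suppose that some ball of radius $r$ is non-planar, and fix an embedding of $R_n$ in $\bS_g$. Contracting a breadth-first spanning tree of the ball leaves a one-vertex rotation system of positive genus, which must have two interlaced loops. Take the two corresponding edges, together with the tree paths from their ends to the centre. They form a connected subgraph with at most $4r+2$ edges and induced genus $1$. By Lemma~\ref{lem.cut} and Theorem~\ref{thm.ratio}(b), whp there is no such subgraph.
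\end{proof}

\section{Proofs of Theorems~\ref{thm.col} and~\ref{thm.fo}}
\label{sec.col}

\subsection{Proof of Theorem~\ref{thm.col}}

We use the following theorem of Postle and Thomas. The case of genus $0$, where it says that there is no such graph, is Thomassen's theorem~\cite{Thomassen}.

\begin{lemma}[\cite{PT}]\label{lem.PT}
There is a constant $\kappa$ with the following property. Suppose that each vertex of $H$ has a list of five colours, that $H$ cannot be coloured from these lists, and that every proper subgraph of $H$ can. Then $v(H)\le\kappa\,\gen(H)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm.col}(a)]
Take $\eps\le\eps_0$ from Theorem~\ref{thm.sub}(a) with $\delta=1/(2\kappa)$. If $\ch(R_n)>5$ then, for some lists of size five, $R_n$ has a minimal subgraph $H$ which cannot be coloured. By Lemma~\ref{lem.PT}, $\gen(H)\ge2\delta\,v(H)$. Whp there is no such subgraph, so whp $\chi(R_n)\le\ch(R_n)\le5$. On the other hand, by Lemma~\ref{lem.pendant}, whp $R_n$ contains $K_4$ and also Voigt's planar graph with list chromatic number $5$~\cite{Voigt}.
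\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.col}(b)]
By a theorem of Alon~\cite{Alon}, there is an integer $d$ such that every graph with average degree at least $2d$ has list chromatic number greater than $s$. Let $g\ge2dn$. Then $\cA(n,g)$ contains every graph on $[n]$ with $2dn$ edges, since each edge may be given its own handle. The number of graphs on $[n]$ with fewer than $dn$ edges is negligible in comparison. So whp $e(R_n)\ge dn$, and we may take $c_s=2d$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.fo}}

With Theorem~\ref{thm.sub}(b) and Lemma~\ref{lem.pendant} available, we can argue as in~\cite{HMNT}. Since $R_n$ is connected with probability at least $1/e$, both results remain true when we condition on this event.

By Gaifman's theorem~\cite{Gaifman}, every first-order sentence is equivalent to a Boolean combination of sentences of the following form: there are $k$ vertices, at pairwise distances greater than $2r$, each satisfying $\psi$. Here the truth of $\psi$ at a vertex depends only on the ball of radius $r$ centred there. So it suffices to treat a sentence $\varphi$ of this form.

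Suppose first that some connected planar graph $Y$ has a vertex $v$ satisfying $\psi$, and a vertex $u$ at distance at least $r$ from $v$. Root $Y$ at $u$. Whp $R_n$ has $k$ pendant copies of $Y$, and these are disjoint when $R_n$ is connected and $n$ is large. The $k$ copies of $v$ show that $\varphi$ holds.

Now suppose that there is no such $Y$. Whp $R_n$ has a pendant path on $2r+1$ vertices, so each vertex is at distance exactly $r$ from some vertex. Also, whp every ball of radius $r$ is planar. If some vertex satisfied $\psi$, then its ball would be a graph $Y$ as above. So whp $\varphi$ fails.

Which of the two cases occurs does not depend on $g$. This completes the proof.\qed

\section{Concluding remarks and questions}
\label{sec.concl}

We have seen that, for list colouring, $R_n$ behaves like a random planar graph until the genus has order $n$, and no further. First-order properties of connected graphs remain planar-like at least as far. By then the class has long ceased to have a growth constant, so these typical properties do not change at the threshold $n/\log n$ which governs its size.

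Our argument does not decide between the two values of the chromatic number in Theorem~\ref{thm.col}(a). For fixed genus it was conjectured in~\cite{CFGMN} that the value is $4$, and we expect this to persist.

\begin{conjecture}
There is an $\eps>0$ such that if $g(n)\le\eps n$ then whp $\chi(R_n)=4$.
\end{conjecture}

The constant $\eps$ given by our proof is very small, and we have not tried to estimate it. Is there a critical value of $g/n$ at which five colours per list stop being enough? How fast do $\chi(R_n)$ and $\ch(R_n)$ grow with $g/n$?

We have treated only orientable surfaces. The non-orientable case has an extra difficulty, since $K_6$ embeds in the projective plane. To exclude it by our method one would have to show that a single crosscap multiplies the number of graphs by much more than $n$. Does this hold whenever the Euler genus is $o(n)$?

\begin{thebibliography}{99}

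\bibitem{Alon} N. Alon. Degrees and choice numbers. \emph{Random Structures Algorithms} 16 (2000), 364--368.

\bibitem{AKN} A. Atserias, S. Kreutzer and M. Noy. On zero-one and convergence laws for graphs embeddable on a fixed surface. In \emph{Proceedings of ICALP 2018}.

\bibitem{BGW} E. A. Bender, Z. Gao and N. C. Wormald. The number of labeled 2-connected planar graphs. \emph{Electron. J. Combin.} 9 (2002), R43.

\bibitem{BL} T. Budzinski and B. Louf. Local limits of uniform triangulations in high genus. \emph{Invent. Math.} 223 (2021), 1--47.

\bibitem{CFGMN} G. Chapuy, \'E. Fusy, O. Gim\'enez, B. Mohar and M. Noy. Asymptotic enumeration and limit laws for graphs of fixed genus. \emph{J. Combin. Theory Ser. A} 118 (2011), 748--777.

\bibitem{CMS} G. Chapuy, M. Marcus and G. Schaeffer. A bijection for rooted maps on orientable surfaces. \emph{SIAM J. Discrete Math.} 23 (2009), 1587--1611.

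\bibitem{DKM} M. DeVos, K. Kawarabayashi and B. Mohar. Locally planar graphs are 5-choosable. \emph{J. Combin. Theory Ser. B} 98 (2008), 1215--1232.

\bibitem{DV} H. N. Djidjev and S. M. Venkatesan. Planarization of graphs embedded on surfaces. In \emph{Graph-Theoretic Concepts in Computer Science}, LNCS 1017, Springer, 1995, 62--72.

\bibitem{Gaifman} H. Gaifman. On local and non-local properties. In \emph{Proceedings of the Herbrand Symposium}, North-Holland, 1982, 105--135.

\bibitem{GN} O. Gim\'enez and M. Noy. Asymptotic enumeration and limit laws of planar graphs. \emph{J. Amer. Math. Soc.} 22 (2009), 309--329.

\bibitem{HMNT} P. Heinig, T. M\"uller, M. Noy and A. Taraz. Logical limit laws for minor-closed classes of graphs. \emph{J. Combin. Theory Ser. B} 130 (2018), 158--206.

\bibitem{LT} R. J. Lipton and R. E. Tarjan. Applications of a planar separator theorem. \emph{SIAM J. Comput.} 9 (1980), 615--627.

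\bibitem{Louf} B. Louf. Planarity and non-separating cycles in uniform high genus quadrangulations. Preprint, 2020.

\bibitem{MSsizes} C. McDiarmid and S. Saller. Classes of graphs embeddable in order-dependent surfaces. arXiv:2106.06775, 2021.

\bibitem{MSrandom} C. McDiarmid and S. Saller. Random graphs embeddable in order-dependent surfaces. arXiv:2108.07666, 2021.

\bibitem{MSW} C. McDiarmid, A. Steger and D. J. A. Welsh. Random planar graphs. \emph{J. Combin. Theory Ser. B} 93 (2005), 187--205.

\bibitem{MT} B. Mohar and C. Thomassen. \emph{Graphs on Surfaces}. Johns Hopkins University Press, 2001.

\bibitem{MuS} R. C. Mullin and P. J. Schellenberg. The enumeration of c-nets via quadrangulations. \emph{J. Combin. Theory} 4 (1968), 259--276.

\bibitem{PT} L. Postle and R. Thomas. Hyperbolic families and coloring graphs on surfaces. \emph{Trans. Amer. Math. Soc. Ser. B} 5 (2018), 167--221.

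\bibitem{RV} N. Robertson and R. Vitray. Representativity of surface embeddings. In \emph{Paths, Flows, and VLSI-Layout}, Springer, 1990, 293--328.

\bibitem{Thomassen} C. Thomassen. Every planar graph is 5-choosable. \emph{J. Combin. Theory Ser. B} 62 (1994), 180--181.

\bibitem{Voigt} M. Voigt. List colourings of planar graphs. \emph{Discrete Math.} 120 (1993), 215--219.

\bibitem{Wormald} N. C. Wormald. Models of random regular graphs. In \emph{Surveys in Combinatorics 1999}, Cambridge University Press, 1999, 239--298.

\bibitem{Xuong} N. H. Xuong. Upper-embeddable graphs and related topics. \emph{J. Combin. Theory Ser. B} 26 (1979), 226--232.

\end{thebibliography}

\end{document}
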